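\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,left=28mm,right=28mm,top=24mm,bottom=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{maincorollary}{Corollary B}

\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Regular bundles from nested charts]
  {Regular Bundles on Orbifolds: A Proof by Nested Charts}
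\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be a smooth orbifold, possibly noncompact or ineffective, of
dimension at most $n$ and with stabilizers of order at most $B$. Becerra and
Lupercio proved that $\X$ carries a smooth complex vector bundle, of an
explicit rank $R(n,B)$, whose fibres are multiples of the regular
representations of the stabilizers. We give a simpler proof with the same
rank. It keeps their cancellation by Adams operations, but needs no
triangulation of the orbifold, no clutching over closed cells, and no
smoothing of bundles. Star refinements give nested linear charts indexed by
the simplices of a nerve $N$. We build the bundle on an open subset of
$\X\times N$, by gluing product bundles along open sets, and pull it back to
$\X$. A general position argument replaces virtual bundles by actual ones.
\end{abstract}

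\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{presentation} of an orbifold $\X$ is an equivalence
$\X\simeq[M/\Gamma]$, where $M$ is a manifold with a smooth locally free
action of a compact Lie group $\Gamma$. The frames of a vector bundle provide
one as soon as all stabilizers act faithfully on the fibres. The tangent
bundle has this property only when $\X$ is effective, so in general another
bundle has to be found.

We denote the coarse space by $|\X|$ and the stabilizer of $x$, ineffective
part included, by $G_x$. Call a complex bundle $E$ \emph{regular of rank}
$r>0$ if
\[
 E_x\cong\C[G_x]^{\oplus r/|G_x|}
\]
as a representation of $G_x$ at every point $x$. Such bundles are faithful,
and they plainly exist on small charts. The problem is to glue them.

Fix integers $n\geq0$ and $B\geq1$, and write
\[
 L=\operatorname{lcm}(1,\ldots,B),\qquad m=1+L,\qquad
 t=\max\{0,\lfloor(n-1)/2\rfloor\}.
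\]
The rank to be attained is
\begin{equation}\label{eq:rank}
 R(n,1)=1,\qquad R(n,B)=L\prod_{s=1}^{t}(m^s-1)\quad(B\geq2).
\end{equation}
We give a new proof of the following results of Becerra and Lupercio
\cite{BL}.

\begin{maintheorem}
Every Hausdorff second-countable smooth orbifold $\X$ without boundary,
effective or not, with $\dim\X\leq n$ and $|G_x|\leq B$ for all $x$, carries
a smooth Hermitian bundle that is regular of rank $R(n,B)$.
\end{maintheorem}

\begin{maincorollary}
Such an orbifold is equivalent to $[M/U(R(n,B))]$ for a smooth, proper,
locally free action on a Hausdorff second-countable manifold $M$. Up to
conjugacy, the stabilizer of a point over $x$ is the image of $G_x$ in its
representation on the fibre. Compactness of $M$ is equivalent to compactness
of $|\X|$.
\end{maincorollary}

The orbifold may have infinitely many components, of different dimensions. If
it is compact, then suitable $n$ and $B$ always exist.

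Regular bundles were obtained by L\"uck and Oliver for quotients of
finite-dimensional complexes by proper actions of discrete groups with
bounded isotropy \cite[Corollary 2.7]{LO}. After partial results of Henriques
and Metzler on ineffective orbifolds \cite{HM}, Pardon proved their existence
on orbispaces of bounded dimension and isotropy, without an explicit rank
\cite[Theorem 1.1]{Pardon}. The rank \eqref{eq:rank} comes from the following
observation of Becerra and Lupercio, which we use as well: the operation
$m^s\id-\psi^m$ kills reduced classes on $S^{2s}$ and multiplies every
stabilizer representation by $m^s-1$. They lower the rank in \cite{BLII}.

The proofs in \cite{Pardon,BL,BLII} all run over a complex with cells
$D^j\times BG$. In \cite{BL} it comes from a triangulation theorem for
orbifolds, and in \cite{Pardon,BLII} from Pardon's approximation by
simplicial complexes of groups. The proof of Theorem A in \cite{BL} then
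requires a theorem on gluing bundles along the characteristic maps of such
cells, and obstruction theory with Stiefel manifolds to realize virtual
classes. The result is a continuous bundle, and a further argument gives it a
smooth structure.

We avoid these steps by placing the spheres in a separate factor. To each
simplex $\sigma$ of the nerve $N$ of a fine cover we assign a linear chart
$C_\sigma$, in such a way that larger simplices receive smaller charts. This
is only an inclusion of open sets, so there are no homomorphisms between
chart groups to choose and no coherence to check. Let $O_\sigma\subset N$ be
the open star of the barycentre of $\sigma$ in the barycentric subdivision.
The open sets $C_\sigma\times O_\sigma$ cover the graph of a smooth map
$\X\to N$. If they are added in order of dimension, each meets the earlier
ones in the product of the \emph{whole} chart $C_\sigma$ with a space
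homotopy equivalent to a sphere. The Adams calculation applies to these
overlaps directly, and all gluing is of smooth bundles along open sets.
Virtual classes are realized as cokernels of generic maps. We work with large
multiples of the desired rank, so that no estimate has to be followed through
the induction, and subtract two consecutive multiples at the end.

The tools are classical. Iterated star refinements are used in a similar way
in the theory of retracts \cite{Hu}. The union of the sets
$C_\sigma\times O_\sigma$ is an open variant of the space that Segal attaches
to a cover \cite{SegalNerve}, and nerves were brought to the present problem
by Pardon. Generic bundle maps are familiar from Serre's splitting theorem
and from de Jong's proof of Gabber's theorem \cite{deJong}. We quote only
standard results on covers, vector bundles and the $K$-theory of spheres. No
result of \cite{BL,BLII,Pardon} is assumed.

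\section{Nested charts}\label{sec:charts}

From now on $\X$ is a smooth proper \'etale stack satisfying the hypotheses
of Theorem A. We identify its open substacks with the open subsets of $|\X|$.
A \emph{linear chart} is an open substack equivalent to $[V/G]$, where $V$ is
a real representation, not necessarily faithful, of a finite group $G$. A
smooth finite group action is linearizable near a fixed point, so linear
charts form a basis of the topology. As $G$ is the stabilizer of the origin,
its order divides $L$. For each positive multiple $r$ of $L$, the product
bundle with fibre $\C[G]^{\oplus r/|G|}$ is regular of rank $r$ on $[V/G]$,
because $\C[G]$ is free over the group algebra of any subgroup.

The space $|\X|$ is locally compact, Hausdorff and second-countable, hence
metrizable. In a linear chart, each set $V_H=\{v\in V:G_v=H\}$ is open in the
subspace $V^H$ and maps locally injectively to $|\X|$. Thus $|\X|$ is a
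countable union of compact discs of dimension at most $n$, and its covering
dimension is at most $n$ by the countable sum theorem
\cite[Theorem 7.2.1]{Engelking}. Every open cover $\U$ therefore has open
refinements of the following two kinds
\cite[Theorems 5.1.12 and 7.2.4]{Engelking}:
\begin{itemize}
\item a \emph{star refinement} $\U'$, meaning that for each $U\in\U'$ some
member of $\U$ contains all the members of $\U'$ that meet $U$;
\item a locally finite refinement with at most $n+1$ members through any
point.
\end{itemize}

For a point $y$ of a simplicial complex, we write $y_i$ for its barycentric
coordinates. We identify a simplex with its set of vertices.

\begin{lemma}[Nested charts]\label{lem:nested}
There are a countable locally finite simplicial complex $N$ of dimension at
most $n$, a map $f:\X\to N$ with smooth coordinates $f_i$, and a linear chart
$C_\sigma$ for each simplex $\sigma$ of $N$, such that
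\begin{enumerate}[label=(\roman*)]
\item $C_\sigma\subset C_\tau$ whenever $\tau\subset\sigma$;
\item $x\in C_\sigma$ whenever $f(x)$ lies in the interior of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose covers $\U_0,\ldots,\U_{n+1}$ by linear charts, each a star refinement
of the preceding one. Refine $\U_{n+1}$ to a locally finite cover $(U_i)$ by
nonempty relatively compact open sets, with at most $n+1$ through any point.
Its nerve $N$ is countable, locally finite, and of dimension at most $n$. Let
$(f_i)$ be a smooth partition of unity subordinate to $(U_i)$.

For a $j$-simplex $\sigma$, the nonempty set
$U_\sigma=\bigcap_{i\in\sigma}U_i$ lies in a member of $\U_{j+1}$. We can
therefore choose $C_\sigma\in\U_j$ containing every member of $\U_{j+1}$ that
meets $U_\sigma$. In particular $U_\sigma\subset C_\sigma$, which gives (ii).
If $\tau$ is a face of $\sigma$ of dimension $j-1$, then $C_\sigma$ is a
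member of $\U_j$ that meets $U_\tau$, so $C_\sigma\subset C_\tau$. This
gives (i).
\end{proof}

Define open subsets of $N$ and of $\X\times N$ by
\[
 O_\sigma=\Bigl\{y\in N:\min_{i\in\sigma}y_i>\max_{k\notin\sigma}y_k\Bigr\},
 \qquad P_\sigma=C_\sigma\times O_\sigma,
 \qquad Z_j=\bigcup_{\dim\sigma\leq j}P_\sigma,
\]
where an empty maximum is $0$. Since $O_\sigma$ contains the interior of
$\sigma$, property (ii) shows that the graph of $f$ is a map
\begin{equation}\label{eq:graph}
 (\id,f):\X\longrightarrow Z_n.
\end{equation}
It induces the identity on stabilizers.

\begin{lemma}[Overlaps]\label{lem:overlap}
The sets $P_\sigma$ with $\dim\sigma=j$ are pairwise disjoint. If $j\geq1$
and $C_\sigma=[V/G]$, then
\[
 P_\sigma\cap Z_{j-1}=[(V\times O'_\sigma)/G]
\]
for an open set $O'_\sigma\subset N$, and $V\times O'_\sigma$ has an
equivariant deformation retraction onto a $(j-1)$-sphere $S_\sigma$ on which
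$G$ acts trivially.
\end{lemma}

\begin{proof}
If there are vertices $i\in\sigma\setminus\tau$ and
$k\in\tau\setminus\sigma$, a point of $O_\sigma\cap O_\tau$ would satisfy
$y_i>y_k>y_i$. So $O_\sigma$ meets $O_\tau$ only when one simplex is a face
of the other. This proves disjointness. Together with
Lemma~\ref{lem:nested}(i), it gives the formula for the overlap, with
$O'_\sigma=O_\sigma\cap\bigcup_{\tau\subsetneq\sigma}O_\tau$.

A point $y\in O_\sigma$ lies in $O'_\sigma$ exactly when its coordinates
$y_i$, $i\in\sigma$, are not all equal: in that case take for $\tau$ the set
of vertices at which $y_i$ is largest. Scale $V$ to the origin, and scale the
coordinates outside $\sigma$ to zero, renormalizing so that
$\sum_i y_i=1$. This retracts $V\times O'_\sigma$ onto the interior of
$\sigma$ minus its barycentre, which retracts onto a small sphere.
\end{proof}

Call a function on an open subset of $V\times N$ \emph{smooth} if it is
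locally a smooth function of $v\in V$ and finitely many $y_i$. Smooth bundles
and bundle maps on open subsets of $\X\times N$ are those given in charts by
matrices of smooth functions. As on $\X$, averaged bump functions give smooth
partitions of unity, and hence smooth Hermitian metrics. Pullback along
\eqref{eq:graph} takes smooth regular bundles to smooth regular bundles.

\section{Differences of bundles}\label{sec:differences}

Write $\Rep(G)$ for the complex representation ring of $G$.

\begin{lemma}[Subtraction]\label{lem:subtraction}
Let $Y=\X$ and $d=n$, or let $Y$ be open in $\X\times N$ and $d=2n$. Let $r$
be a positive multiple of $L$ with $2(r/L+1)>d$. Suppose that $A$ and $D$ are
smooth bundles on $Y$ with
\[
 [A_z]-[D_z]=\frac r{|G_z|}\,[\C[G_z]]\quad\text{in }\Rep(G_z)
 \qquad(z\in Y).
\]
Then $A\cong D\oplus F$ for a smooth regular bundle $F$ of rank $r$.
\end{lemma}

\begin{proof}
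It suffices to find a smooth map $h:D\to A$ that is injective on every fibre,
and to let $F$ be the orthogonal complement of its image. In the first case,
read $N$ as a point in what follows.

There is a countable family of smooth maps $h_\nu:D\to A$, with locally
finite supports, whose values span $\Hom_{G_z}(D_z,A_z)$ at each $z$. To see
this, cover $Y$ by sets $[V/G]\times O$ such that $\Hom(D,A)$ has a smooth
frame $(e_a)$ on $V\times O$, not necessarily invariant. For each function
$\phi$ in a subordinate partition of unity, take the finitely many invariant
sections
\[
 \phi\sum_{g\in G}g\cdot(p\,e_a),\qquad
 p\text{ a monomial on }V\text{ of degree less than }|G|,
\]
extended by zero. Suppose that $\phi(z)\neq0$ and
$\xi\in\Hom_{G_z}(D_z,A_z)$. By polynomial interpolation, some linear
combination of the $p\,e_a$ equals $\xi$ at $z$ and vanishes on the rest of
the orbit of $z$. The sum of its translates equals $|G_z|\xi$ at $z$, so the
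values do span.

We show that $h=\sum_\nu\lambda_\nu h_\nu$ is injective for almost all
coefficients $\lambda_\nu\in\C$. Cover $Y$ by countably many manifolds $S$ of
dimension at most $d$, each open in the product of some $V_H$ with an open
simplex. Take them so small that only finitely many $h_\nu$, say $\ell$ of
them, are nonzero on $S$, and that the $H$-bundles $A|_S$ and $D|_S$ are
products. The multiplicities $a_\rho,d_\rho$ of an irreducible
$H$-representation $\rho$ in these bundles satisfy
$a_\rho-d_\rho=(r/|H|)\dim\rho\geq r/L$. Evaluating $h$ gives a smooth map
\[
 S\times\C^\ell\longrightarrow\prod_\rho\Hom(\C^{d_\rho},\C^{a_\rho}).
\]
It is linear and onto in the second variable, so it is a submersion.

The matrices of rank $d_\rho-i$ form a submanifold of complex codimension
$i(a_\rho-d_\rho+i)$. The pairs $(z,\lambda)$ for which $h_z$ is not
injective therefore lie in finitely many submanifolds of real codimension at
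least $2(r/L+1)>\dim S$. These have dimension less than $2\ell$, so their
projections to $\C^\ell$ have measure zero. Now choose the $\lambda_\nu$ to
be independent standard complex Gaussians. Almost surely $h$ is injective
over each of the countably many $S$. It is smooth because the sum is locally
finite.
\end{proof}

\section{Adams operations and open gluing}\label{sec:adams}

Let $G$ be a finite group. The Adams operation $\psi^m$ is a natural ring
endomorphism of the equivariant $K$-theory of compact $G$-spaces. On the
class of a bundle it is given by the Newton polynomial, with integer
coefficients, in the exterior powers. On characters it is
$(\psi^m\chi)(g)=\chi(g^m)$; see \cite{AT}. Since $m=1+L$,
\begin{equation}\label{eq:fixed}
 \psi^m=\id\ \text{ on }\Rep(G)\qquad\text{whenever $|G|$ divides $L$}.
\end{equation}
Let $I_q\subset K(S^q)$ consist of the classes of rank zero at every point.
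We need three standard facts.
\begin{enumerate}[label=(K\arabic*)]
\item If $G$ acts trivially on $S^q$, every $G$-bundle $F$ on $S^q$ is the
sum of the bundles $\Hom_G(\rho,F)\otimes\rho$ over the irreducible $\rho$,
and $K_G(S^q)=K(S^q)\otimes\Rep(G)$ \cite[Proposition 2.2]{Segal}.
\item The group $I_q$ vanishes if $q$ is zero or odd, and $\psi^m$ acts on
$I_{2s}$ as multiplication by $m^s$. This follows from Bott periodicity
\cite[Corollary 2.12 and Proposition 2.21]{Hatcher}.
\item A complex bundle of rank at least $q/2$ on $S^q$ is trivial if it has
the $K$-class of a trivial bundle \cite[Chapter 9, \S1]{Husemoller}.
\end{enumerate}

Put $c_j=m^s-1$ if $j=2s+1\geq3$, and $c_j=1$ for all other $j$.

\begin{proposition}[Extension]\label{prop:extension}
Let $1\leq j\leq n$, and let $r\geq nL$ be a multiple of $L$. If $Z_{j-1}$
has a smooth regular bundle $E$ of rank $r$, then $Z_j$ has a smooth regular
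bundle of rank $c_jr$.
\end{proposition}

\begin{proof}
For a $j$-simplex $\sigma$, write $C_\sigma=[V/G]$ and
$W=\C[G]^{\oplus r/|G|}$. All fibres of $E$ over the sphere $S_\sigma$ are
isomorphic to $W$, so (K1) gives
\begin{equation}\label{eq:sphere}
 [E|_{S_\sigma}]=[W]+\xi,\qquad \xi\in I_{j-1}\otimes\Rep(G).
\end{equation}
We first find a smooth regular bundle $F$ of rank $c_jr$ on $Z_{j-1}$ with
\begin{equation}\label{eq:constant}
 [F|_{S_\sigma}]=c_j[W]\qquad\text{for every $j$-simplex }\sigma.
\end{equation}
If $j=1$ or $j$ is even, then $\xi=0$ by (K2), and we take $F=E$. Suppose
that $j=2s+1\geq3$. Following \cite{BL}, expand $m^sE-\psi^mE$ in exterior
powers of $E$ and sort the terms by sign, so that it reads $A-D$ for smooth
bundles $A,D$ on $Z_{j-1}$. By \eqref{eq:fixed} we have
$[A_z]-[D_z]=c_j[E_z]$ at every point. Since $c_jr/L\geq n$,
Lemma~\ref{lem:subtraction} gives $A\cong D\oplus F$ with $F$ regular of rank
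$c_jr$. By (K2) and \eqref{eq:fixed} we have $\psi^m\xi=m^s\xi$, and so
\[
 [F|_{S_\sigma}]=m^s([W]+\xi)-([W]+m^s\xi)=c_j[W].
\]

It remains to extend $F$. The bundles $\Hom_G(\rho,F|_{S_\sigma})$ have rank
at least $r/L\geq n$, so they are trivial by \eqref{eq:constant} and (K3).
Equivariantly homotopic maps pull a $G$-bundle back to isomorphic
$G$-bundles (see \cite[\S1]{LO}). By Lemma~\ref{lem:overlap} there is thus a
continuous equivariant isomorphism $u$, over $V\times O'_\sigma$, from $F$ to
the product bundle with fibre $W^{\oplus c_j}$. A partition of unity gives a
smooth bundle map $u'$ with $\|u'u^{-1}-\id\|<1$ at every point, in the
operator norm of an invariant inner product on $W^{\oplus c_j}$. The average
of $u'$ over $G$ satisfies the same inequality, so it is a smooth equivariant
isomorphism.

Use it to glue $F$ to the product bundle with fibre $W^{\oplus c_j}$ on
$P_\sigma$, along the open set $P_\sigma\cap Z_{j-1}$. The sets $P_\sigma$
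are pairwise disjoint, so this can be done for all $j$-simplices at once,
with no cocycle condition.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $B=1$ take the trivial line bundle. Let $B\geq2$ and $R=R(n,B)$, so that
$R=Lc_1\cdots c_n$. The set $Z_0$ is a disjoint union of sets
$C_\sigma\times O_\sigma$, and product bundles give it a smooth regular
bundle of rank $kL$ for any $k>n$. Apply Proposition~\ref{prop:extension} for
$j=1,\ldots,n$ and pull back along \eqref{eq:graph}. The result is a smooth
regular bundle $E_k$ of rank $kR$ on $\X$.

Each factor $m^s-1$ is at least $2$, so $R/L\geq2^t\geq t+1\geq n/2$. Hence
Lemma~\ref{lem:subtraction} applies on $\X$ to $A=E_{n+2}$ and $D=E_{n+1}$,
and yields a smooth regular bundle of rank $R$. Give it any smooth Hermitian
metric.
\end{proof}

\begin{remark}[Smaller ranks]
The last subtraction also recovers the sharper bound of \cite[\S1.1]{BLII}
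for smooth orbifolds. Let $L_o$ and $L_e\geq2$ be common multiples of the
orders and of the exponents of the stabilizers. The proof works with $L_o$ in
place of $L$ and, at step $2s+1$, with any $m_s>1$ congruent to $1$ modulo
$L_e$ in place of $m$. The ranks of formal differences of regular bundles
form a subgroup of $\mathbb Z$. It contains all the products
$L_o\prod_{s\leq t}(m_s^s-1)$, and hence their greatest common divisor
$L_o\prod_{s\leq t}g_s$, where $g_s=\gcd_{m_s}(m_s^s-1)\geq2$.
Lemma~\ref{lem:subtraction} realizes this rank as before.
\end{remark}

\begin{remark}[Presentability without periodicity]
If the value of the rank does not matter, neither Adams operations nor Bott
periodicity is needed. At every step $j\geq2$ take
$A=(E^{\otimes2})^{\oplus3r}$ and $D=(E^{\otimes3})^{\oplus2}$, whose
fibrewise difference is regular of rank $r^3$. In \eqref{eq:sphere} we have
$[W]^2=r[W]$, and $\xi^2=0$ because a sphere is a union of two discs.
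Therefore
\[
 3r([W]+\xi)^2-2([W]+\xi)^3=r^2[W],
\]
which is \eqref{eq:constant} with $r^2$ in place of $c_j$. This is the
polynomial $3x^2-2x^3$ used to lift idempotents, applied to $E/r$. Up to a
factor of two, the case $r=4$ with $|G|=2$ appears in \cite[\S1.2]{BLII}.
\end{remark}

\section{Frames and presentations}\label{sec:frames}

The passage to a presentation is the usual one
\cite[\S4]{Kalisnik}, \cite[\S5]{BL}. We include it for completeness.

\begin{proof}[Proof of Corollary B]
Let $E$ be the bundle of Theorem A, let $R$ be its rank, and let $M$ be the
stack of its unitary frames. Then $M\to\X$ is a principal $U(R)$-bundle, so
$\X\simeq[M/U(R)]$. Over a linear chart $[V/G]$, the stack $M$ is
$[\Fr(E|_V)/G]$. An element of $G$ that fixes a frame over $v$ acts trivially
on the faithful $G_v$-representation $E_v$, so it is the identity. The part
of $M$ over each chart is thus a Hausdorff second-countable manifold. Since
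$|\X|$ is Hausdorff and is covered by countably many charts, $M$ is such a
manifold too.

The point represented by a frame $e:\C^R\to E_x$ has stabilizer
$\{e^{-1}ge:g\in G_x\}$, which is finite. Because $U(R)$ is compact, both the
action and the surjection $M\to M/U(R)=|\X|$ are proper. The statement about
compactness follows.
\end{proof}

\end{document}
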